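# Reflective subcategories closed under directed unions and the generic Vopěnka principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Must a reflective subcategory of a locally presentable category be locally presentable if it is closed under $\lambda$-directed colimits of monomorphisms? This problem of Adámek and Rosický was known to have a positive answer under Vopěnka's principle. We prove that a positive answer is equivalent to the *generic* Vopěnka principle. Hence the answer is negative if there is no inaccessible cardinal, while a positive answer is consistent with $V=L$, relative to an $\omega$-Erdős cardinal. For varieties of countable signature, we show that the optimal uniform bound on the accessibility of the inclusion is the first $\omega$-Erdős cardinal.

## 1. Introduction

We work in Gödel–Bernays set theory with global choice (GBC). Categories are locally small, subcategories are full and replete, and $\lambda,\kappa$ denote infinite regular cardinals.

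An object is *$\lambda$-generated* if its hom-functor preserves $\lambda$-directed colimits of monomorphisms. Gabriel and Ulmer [GU] proved that a cocomplete category with a strong generator of $\lambda$-generated objects is locally presentable, provided that each object has only a set of strong quotients. A proviso of this kind is also built into the theory of Di Liberti and Rosický [DR, Definition 2.3]. Whether it is needed is the subject of Open Problem 3 in the book of Adámek and Rosický [AR]. In [DR, Remark 2.27] the problem takes the following form.

> **Problem.** Let $\mathcal L$ be a reflective subcategory of a locally $\lambda$-presentable category, closed under $\lambda$-directed colimits of monomorphisms. Is $\mathcal L$ locally presentable?

### Previous results

Besides the case covered by [GU], the answer was known to be positive in three situations.

* $\mathcal L$ is closed under *all* $\lambda$-directed colimits. In this case reflectivity even follows from closure under limits (Makkai–Pitts [MP], Adámek–Rosický [AR89]).
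* $\mathcal L$ is abelian (Positselski–Rosický [PR]).
* Vopěnka's principle holds (Rosický–Trnková–Adámek [RTA]; see [AR, 6.14]).

Both [PR] and [DR] record as open whether any set-theoretic assumption is needed. To my knowledge, no counterexample was known under any hypothesis.

### New results

The *generic Vopěnka principle* (gVP) says that every proper class of first-order structures in a common language has two distinct members, one of which embeds elementarily into the other in some set-forcing extension. It is due to Bagaria, Gitman and Schindler [BGS]. We use the GBC formulation of Gitman and Hamkins [GH].

**Theorem A.** *The following are equivalent.*

1. *The generic Vopěnka principle holds.*
2. *Every subcategory of a locally presentable category that is closed under limits and, for some $\lambda$, under $\lambda$-directed colimits of split monomorphisms is reflective and is closed under $\kappa$-directed colimits for some $\kappa$. In particular, it is locally presentable.*
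3. *The Problem always has a positive answer.*
4. *Every cocomplete category with a small dense subcategory of $\lambda$-generated objects, for some $\lambda$, is locally presentable.*
5. *Every reflective subcategory of a two-sorted finitary variety that is closed under directed unions is co-wellpowered.*

Write $\kappa(\omega)$ for the first $\omega$-Erdős cardinal, that is, the least cardinal satisfying $\kappa\to(\omega)^{<\omega}_2$.

**Corollary B.** *If there is no inaccessible cardinal, the Problem has a negative answer, already for $\lambda=\aleph_0$. If $\kappa(\omega)$ exists, there is a model of $\mathrm{GBC}+V=L$ in which the answer is positive. In that model Vopěnka's principle fails.*

There is also a quantitative version.

**Theorem C.** *For a regular cardinal $\kappa$, the following are equivalent.*

1. *$\kappa(\omega)$ exists and $\kappa\ge\kappa(\omega)$.*
2. *In every finitary many-sorted variety of countable signature, every subcategory closed under limits and directed unions is closed under $\kappa$-directed colimits.*

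Section 6 contains two complements that need no large cardinals. First, "dense subcategory" in Theorem A(4) cannot be weakened to "strong generator". This settles the other natural reading of Open Problem 3. Second, Vopěnka's principle can be removed from the monad theorem of [DR], which answers a question asked there.

## 2. Virtual homomorphisms

Unless we speak of algebras, a *signature* is a set of relation symbols of finite positive arity. Homomorphisms preserve relations, and substructures carry the induced relations. A *partial homomorphism* from $X$ to $Y$ is a homomorphism from a substructure of $X$ to $Y$.

A *$\lambda$-system* from $X$ to $Y$ is a nonempty set $P$ of partial homomorphisms with domains of size $<\lambda$ such that:

* $P$ is closed under restriction;
* if $p\in P$ and $\operatorname{dom}p\subseteq s\subseteq X$ with $|s|<\lambda$, then $p$ extends to a member of $P$ with domain $s$.

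A *virtual homomorphism* is an $\aleph_0$-system. We allow $Y$ to be a proper class.

If $P$ is a virtual homomorphism from $X$ to $Y$, $p\in P$, and $f:X'\to X$ is a homomorphism, then
$$P/p=\{q: q\cup p\in P\},\qquad P\circ f=\bigl\{q\subseteq X'\times Y\text{ finite}:\{(fz,w):(z,w)\in q\}\in P\bigr\}$$
are virtual homomorphisms. A union of a nonempty set of virtual homomorphisms from $X$ to $Y$ is again one.

The following lemma is a form of the game characterization in [BGS].

**Lemma 2.1.** *gVP holds if and only if, for every sequence $(A_\alpha)_{\alpha\in\mathrm{Ord}}$ of structures of one signature, there are $\alpha\ne\beta$ and a virtual homomorphism from $A_\alpha$ to $A_\beta$.*

*Proof.* Assume gVP. We may suppose the $A_\alpha$ are nonempty and distinct. Let a condition $r$ force that $\dot j:A_\alpha\to A_\beta$ is elementary, where $\alpha\neq\beta$. The finite maps that some extension of $r$ forces to be contained in $\dot j$ form a virtual homomorphism.

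Conversely, enumerate a proper class of structures injectively, and give each structure a relation for every first-order formula. Forcing with a virtual homomorphism between two of them, ordered by reverse inclusion, adds an elementary embedding. ∎

**Lemma 2.2.** *Assume gVP. For every $\lambda$ and every class $\mathcal C$ of $\Sigma$-structures there is a set $\mathcal S\subseteq\mathcal C$ such that each member of $\mathcal C$ receives a $\lambda$-system from a member of $\mathcal S$.*

*Proof.* Otherwise we can choose $X_\alpha\in\mathcal C$ recursively so that there is no $\lambda$-system from $X_\alpha$ to $X_\beta$ when $\alpha<\beta$. Let $X_\alpha^+$ be the disjoint union of $\alpha$ and $X_\alpha^{<\lambda}$, with the following relations:

* a unary predicate for $\alpha$, and the strict order on $\alpha$;
* a unary predicate for $X_\alpha^\gamma$, for each $\gamma<\lambda$;
* a unary predicate for $R\subseteq X_\alpha^n$, for each $n$-ary $R\in\Sigma$;
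* the graph of the map $X_\alpha^\gamma\to X_\alpha^\delta$, $x\mapsto x\circ f$, for each $f:\delta\to\gamma$ with $\gamma,\delta<\lambda$.

By Lemma 2.1 there is a virtual homomorphism $H$ from $X_\alpha^+$ to $X_\beta^+$ with $\alpha\ne\beta$. By induction on $\xi<\alpha$, every value that a member of $H$ takes at $\xi$ is an ordinal $\ge\xi$. Hence $\alpha<\beta$.

Let $P$ consist of the sets $\{(x_i,y_i):i<\gamma\}$ with $x\in X_\alpha^\gamma$ and $\{(x,y)\}\in H$. Any extension of $\{(x,y)\}$ in $H$ that is defined at $x\circ f$ sends it to $y\circ f$. Taking $f$ with finite domain shows that the members of $P$ are functions and preserve relations. Taking arbitrary $f$ shows that $P$ is closed under restriction.

To extend a member of $P$ to a set $s$, choose an enumeration $x'$ of $s$, write $x=x'\circ f$, and extend $\{(x,y)\}$ within $H$ to $x'$. Thus $P$ is a $\lambda$-system from $X_\alpha$ to $X_\beta$, a contradiction. ∎

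## 3. The positive direction

We prove (1)⇒(2) of Theorem A. After increasing $\lambda$, the ambient category is a reflective subcategory of a presheaf category, closed under $\lambda$-directed colimits [AR, 1.46]. So we may assume that $\mathcal L\subseteq\mathbf{Set}^{\mathcal A^{op}}$, with $\mathcal A$ small, and that $\mathcal L$ is closed under limits and $\lambda$-directed colimits of split monomorphisms.

We regard a presheaf as a structure on the disjoint union of its values. It has a unary predicate for each object of $\mathcal A$, and a binary relation for each morphism, namely the graph of its action.

### Turning a system into a morphism

The following construction is a variant of the Boolean powers of Foster and the limit powers of Keisler. Given a $\lambda$-system $P$, let $P_s$ be the set of its members with domain $s$. For a presheaf $Z$ put
$$Z^{[P]}=\operatorname*{colim}_{|s|<\lambda} Z^{P_s}.$$
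This is functorial in $Z$. For $s\subseteq t$ the restriction map $P_t\to P_s$ is surjective, so $Z^{P_s}\to Z^{P_t}$ is a split monomorphism. Therefore
$$Z\in\mathcal L\ \Longrightarrow\ Z^{[P]}\in\mathcal L .$$
The index $s=\emptyset$ gives a monomorphism $\delta:Z\to Z^{[P]}$. If $P$ is a $\lambda$-system from a presheaf $X$ to a presheaf $Y$, we obtain a morphism of presheaves
$$e:X\to Y^{[P]},\qquad e(x)=[\,p\mapsto p(x)\,].$$
Here $e(x)=\delta(y)$ holds if and only if $p(x)=y$ for every $p\in P$ defined at $x$.

### Reflectivity

Fix a presheaf $A$. Call $a:A\to X$ *generating* if $X\in\mathcal L$ and no proper subpresheaf of $X$ belonging to $\mathcal L$ contains the image of $a$. Since $\mathcal L$ is closed under intersections, every morphism from $A$ to an object of $\mathcal L$ factors through a generating one. Let $(X,a)$ be the structure $X$ expanded by the relation $\ne$ and the unary predicates $\{a(t)\}$, $t\in A$.

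**Lemma 3.1.** *Let $a:A\to X$ and $b:A\to Y$ be generating. If there is a $\lambda$-system $P$ from $(X,a)$ to $(Y,b)$, then there is an isomorphism $f:X\to Y$ with $fa=b$.*

*Proof.* The pullback of $\delta:Y\to Y^{[P]}$ along $e$ is a subpresheaf of $X$ belonging to $\mathcal L$. It contains the image of $a$, because $ea=\delta b$. So it is all of $X$, and $e=\delta f$ for a morphism $f$ with $fa=b$.

Every member of $P$ is a restriction of $f$ and preserves $\neq$, so $f$ is injective. Its image belongs to $\mathcal L$ and contains the image of $b$, so $f$ is surjective. ∎

Now assume gVP. By Lemmas 2.2 and 3.1, there is only a set of generating morphisms from $A$, up to isomorphism. They form a solution set, so $\mathcal L$ is reflective by the adjoint functor theorem. Write $\eta_X:X\to FX$ for the reflection.

### Closure under $\kappa$-directed colimits

Consider the structures $X\sqcup FX$, with predicates for the two parts and the graph of $\eta_X$. We expand them in two ways:

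* $\mathcal C_1$ consists of their expansions by a predicate $\{y\}$, where $y\in FX$;
* $\mathcal C_2$ consists of their expansions by predicates $\{x_0\},\{x_1\}$, where $x_0,x_1\in X$ and $\eta_Xx_0=\eta_Xx_1$.

Let $\mathcal S_1,\mathcal S_2$ be given by Lemma 2.2. Choose $\kappa$ larger than $\lambda$, than the number of morphisms of $\mathcal A$, and than $2^{|Z|+\aleph_0}$ for every $Z\in\mathcal S_1\cup\mathcal S_2$.

Let $X=\operatorname{colim}X_i$ be a $\kappa$-directed colimit of objects of $\mathcal L$. We show that $\eta=\eta_X$ is bijective. Take any expansion of $X\sqcup FX$ in $\mathcal C_1$ or $\mathcal C_2$. It receives a $\lambda$-system $P$ from some $Z=\bar X\sqcup F\bar X$ in $\mathcal S_1$ or $\mathcal S_2$, respectively.

Close $\{\emptyset\}$ under restrictions and under one chosen extension for each pair $(p,s)$. This gives a $\lambda$-system contained in $P$ of size at most $2^{|Z|+\aleph_0}$. So we may assume $|P|<\kappa$.

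Evaluation on the two parts gives
$$e_0:\bar X\to X^{[P]},\qquad e_1:F\bar X\to (FX)^{[P]},\qquad \eta^{[P]}e_0=e_1\eta_{\bar X}.$$
The values in $X$ of members of $P$ generate a subpresheaf $B$ with fewer than $\kappa$ elements. It is $\kappa$-presentable, so the inclusion $B\to X$ factors through some $X_i$. Hence $e_0$ factors through $X_i^{[P]}\in\mathcal L$. Consequently there is $g:F\bar X\to X^{[P]}$ with $g\eta_{\bar X}=e_0$. Since $(FX)^{[P]}\in\mathcal L$, uniqueness in the universal property of $\eta_{\bar X}$ gives $\eta^{[P]}g=e_1$.

Write $\bar y$ or $\bar x_0,\bar x_1$ for the distinguished elements of $Z$. In the case of $\mathcal C_1$,
$$\delta(y)=e_1(\bar y)=\eta^{[P]}(g\bar y),$$
so $y$ is in the image of $\eta$. In the case of $\mathcal C_2$,
$$\delta(x_0)=g\eta_{\bar X}(\bar x_0)=g\eta_{\bar X}(\bar x_1)=\delta(x_1),$$
so $x_0=x_1$. Thus $\eta$ is bijective and $X\in\mathcal L$.

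A reflective subcategory of a presheaf category closed under $\kappa$-directed colimits is locally $\kappa$-presentable [AR, 1.46]. This proves (1)⇒(2).

## 4. The counterexample

Assume that gVP fails. We construct a counterexample to Theorem A(5), first among relational structures and then among algebras.

The idea is as follows. In each object, a pair of distinct elements generates a tower of rigid blocks $G_0,G_1,\dots$. The tower stops at a block that carries a certificate, namely a virtual homomorphism from the whole object to the union of all blocks. Certificates survive directed unions, and they force the towers to be unique. A homomorphism may erase a certificate, which lets a tower grow. Conversely, inserting a new certificate cuts a tower short, and this will give reflectivity.

### Rigid blocks

By Lemma 2.1 there are structures $A_\xi$, $\xi\in\mathrm{Ord}$, of a signature $\Sigma_0$, with no virtual homomorphism from $A_\xi$ to $A_\zeta$ for $\xi\ne\zeta$. We take their universes to be ordinals. As in [GS], we use the members of this family to label points.

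Let $\Sigma$ have a unary symbol $C$, binary symbols $D,E$, and an $(n+1)$-ary symbol $R'$ for each $n$-ary $R\in\Sigma_0$. Choose an increasing sequence of ordinals $\gamma_\alpha>\alpha$ such that $A_\xi\subseteq\gamma_\alpha$ for all $\xi<\gamma_\alpha$, and
$$|\gamma_\alpha|\ge 2^{|\alpha|+|\Sigma|+\aleph_0}.$$
Let $G_\alpha=\{\alpha\}\times\gamma_\alpha$ and $c_\alpha=(\alpha,\alpha)$. Make $G_\alpha$ a $\Sigma$-structure as follows:

* $C=\{c_\alpha\}$, and $E$ holds of all pairs;
* $D((\alpha,\xi),(\alpha,\zeta))$ holds iff $\zeta\in A_\xi$;
* $R'((\alpha,\xi),(\alpha,\zeta_1),\dots,(\alpha,\zeta_n))$ holds iff $(\zeta_1,\dots,\zeta_n)\in R^{A_\xi}$.

Let $\mathbb U$ be the disjoint union of all the $G_\alpha$, with no relations between different blocks. Put $U_\alpha=\bigcup_{\beta\le\alpha}G_\beta$, so that $|U_\alpha|=|G_\alpha|$.

**Lemma 4.1.** *Every member of a virtual homomorphism $P$ from $G_\alpha$ to $\mathbb U$ is a partial identity.*

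*Proof.* Suppose $p\in P$ and $p(\alpha,\xi)=(\beta,\xi')$. Since $D$ and the $R'$ are preserved, $P/p$ induces a virtual homomorphism from $A_\xi$ to $A_{\xi'}$. Hence $\xi'=\xi$. So members of $P$ preserve second coordinates. They also preserve $C$, so they fix $c_\alpha$ whenever they are defined there. Extending $p$ to $c_\alpha$ and using $E$ gives $\beta=\alpha$. ∎

Let $Q_\alpha\subseteq\mathbb U$ be the union of $U_\alpha$ with one representative of each isomorphism type of substructures of $\mathbb U\setminus U_\alpha$ of size at most $|\alpha|$. There are at most $2^{|\alpha|+|\Sigma|+\aleph_0}$ such types, so we can fix an injective map
$$\iota_\alpha:Q_\alpha\to G_\alpha .$$
No relation connects $U_\alpha$ with its complement. Therefore:

**(Q)** For every $W\subseteq\mathbb U$ with $|W|\le|\alpha|$ there is an injective homomorphism $U_\alpha\cup W\to Q_\alpha$.

### Separated structures

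Let $\Sigma^*$ have an $(n+2)$-ary symbol $R^*$ for each $n$-ary $R\in\Sigma$. For a $\Sigma^*$-structure $X$ and $a,b\in X$, let $X_{ab}$ be the $\Sigma$-structure on $X$ in which $R(\bar z)$ means $R^*(a,b,\bar z)$.

For a $\Sigma$-structure $Q$, define the $\Sigma^*$-structure $Q^*$ on the same universe by
$$R^*(a,b,\bar z)\iff \bigl(a\ne b\text{ and }R(\bar z)\bigr)\ \text{ or }\ a=b=z_1=\dots=z_n .$$
An injective homomorphism $Q\to Q'$ is also a homomorphism $Q^*\to Q'^*$.

**Lemma 4.2.** *Let $P$ be a virtual homomorphism from $X$ to $\mathbb U^*$, and let $k:G_\alpha\to X_{ab}$ be a homomorphism. If $p\in P$ is defined at $a$, $b$ and $k(u)$, then*
$$p(k(u))=\begin{cases}u&\text{if }p(a)\ne p(b),\\ p(a)&\text{if }p(a)=p(b).\end{cases}$$

*Proof.* In the first case $P/p$ is a virtual homomorphism from $X_{ab}$ to $\mathbb U$, and Lemma 4.1 applies to $(P/p)\circ k$. In the second case, apply $p$ to the relation $E^*(a,b,k(u),k(u))$. ∎

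Say that $P$ *separates* $x$ and $y$ if $p(x)\ne p(y)$ for every $p\in P$ defined at both. Call $X$ *separated* if any two distinct elements are separated by some virtual homomorphism from $X$ to $\mathbb U^*$.

**Lemma 4.3.** *Let $X$ be separated and $a,b\in X$.*

*(a) For each $\alpha$ there is at most one homomorphism $G_\alpha\to X_{ab}$.*

*(b) If $a=b$, any such homomorphism is constant with value $a$.*

*(c) If $a\ne b$, these homomorphisms are injective, and their images for different $\alpha$ are disjoint.*

*Proof.* By Lemma 4.2, no virtual homomorphism to $\mathbb U^*$ separates $k(u)$ from $k'(u)$ for two homomorphisms $k,k':G_\alpha\to X_{ab}$. If $a=b$, none separates $k(u)$ from $a$. This proves (a) and (b). For (c), take $P$ separating $a$ and $b$. By Lemma 4.2, a member of $P$ defined at $a,b,k(u)$ recovers $u\in\mathbb U$ from $k(u)$. ∎

### The class $\mathcal R$

Let $\Omega$ be $\Sigma^*$ together with a symbol $N_n$ of arity $2n+3$ for each $n\ge0$. Let $X$ be an $\Omega$-structure, $k:G_\alpha\to X_{ab}$ a homomorphism, and $P$ a set of finite partial maps from $X$ to $Q_\alpha$. We say that $k$ *codes* $P$ (at $(a,b)$) if, for all $n\ge0$, $\bar z\in X^n$ and $\bar w\in Q_\alpha^n$,
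$$N_n\bigl(a,b,k(c_\alpha),\bar z,k\iota_\alpha(\bar w)\bigr)\text{ fails}\iff\{(z_1,w_1),\dots,(z_n,w_n)\}\in P. \tag{$*$}$$

Let $\mathcal R$ be the class of $\Omega$-structures $X$ satisfying the following for all $a,b\in X$.

**(R1)** For every $\alpha$ there is at most one homomorphism $G_\alpha\to X_{ab}$. We denote it by $k_\alpha^{ab}$ when it exists.

**(R2)** There is a *height* $h=h(a,b)\in\mathrm{Ord}\cup\{\infty\}$, equal to $\infty$ exactly when $a=b$, such that:

* $k^{ab}_\alpha$ exists for all ordinals $\alpha\le h$;
* $k^{ab}_\alpha$ codes the empty set for all $\alpha<h$;
* if $a\neq b$, then $k^{ab}_h$ codes a virtual homomorphism from $X$ to $Q_h^*$ that separates $a$ and $b$.

Members of $\mathcal R$ are separated. Every virtual homomorphism contains the empty map. Hence, for $a\neq b$, the height is the least $\alpha$ for which $N_0(a,b,k_\alpha^{ab}(c_\alpha))$ fails.

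**Lemma 4.4.** *$\mathcal R$ is closed under limits.*

*Proof.* Let $X=\lim X_i$ with $X_i\in\mathcal R$ and projections $\pi_i$. A relation holds in $X$ iff it holds in every coordinate. Condition (R1) is inherited from the coordinates.

Given $a,b\in X$, put $h=\min_i h(\pi_ia,\pi_ib)$, with $\min\emptyset=\infty$. Then $h=\infty$ iff $a=b$. For an ordinal $\alpha\le h$, the maps $k_\alpha^{\pi_ia,\pi_ib}$ are compatible by (R1), so they define $k_\alpha^{ab}$. If they code the sets $P_i$, then $k_\alpha^{ab}$ codes $\bigcup_iP_i\circ\pi_i$.

This union is empty for $\alpha<h$. For $\alpha=h$, at least one term is nonempty, and each nonempty term is a virtual homomorphism to $Q_h^*$ separating $a$ and $b$. So (R2) holds. ∎

**Lemma 4.5.** *$\mathcal R$ is closed under directed unions of substructures.*

*Proof.* Let $X=\bigcup X_i$ be such a union, and let $a,b\in X_i$ have height $h$ in $X_i$. For $j\ge i$ and $\alpha\le h$, condition (R1) shows that $k_\alpha^{ab}$ is the same map in $X_j$ as in $X_i$. Since $X_i$ is a substructure of $X_j$, the description of height in terms of $N_0$ shows that the height in $X_j$ is also $h$.

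If $k_\alpha^{ab}$ codes $P_j$ in $X_j$, then it codes the directed union $\bigcup_{j\ge i}P_j$ in $X$. For $\alpha<h$ this is empty. For $\alpha=h$ it is a virtual homomorphism from $X$ to $Q_h^*$ separating $a$ and $b$, because every finite subset of $X$ lies in some $X_j$.

Thus $X$ is separated. Lemma 4.3(a) gives (R1), and the maps just considered witness (R2). ∎

The next lemma will give the solution set condition.

**Lemma 4.6.** *Let $A$ be a substructure of $X\in\mathcal R$, and let $\theta\ge|A|+|\Sigma|+\aleph_0$ be a cardinal. There is $Y\in\mathcal R$ with universe between $A$ and $X$ such that $A$ is a substructure of $Y$, the inclusion $Y\to X$ is a homomorphism, and $|Y|\le|G_{\theta^+}|$.*

*Proof.* Heights and the maps $k_\beta^{ab}$ refer to $X$.

*Step 1: the universe of $Y$.* By Lemma 4.3(c), for each $(a,b,c)\in A^3$ with $a\ne b$ there is at most one $\alpha$ with $k_\alpha^{ab}(c_\alpha)=c$. So we can fix $\alpha$ with $\theta\le\alpha<\theta^+$ such that
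$$k_\alpha^{ab}(c_\alpha)\notin A\quad\text{for all distinct }a,b\in A\text{ with }h(a,b)\ge\alpha. \tag{1}$$
Put $Y_0=A$. Obtain $Y_{n+1}$ from $Y_n$ by adding the images of all $k_\beta^{ab}$ with $a,b\in Y_n$ and $\beta\le\min(\alpha,h(a,b))$. Let $Y=\bigcup_n Y_n$, with the induced $\Sigma^*$-structure. Then $|Y|\le|G_\alpha|$.

*Step 2: any distinct $x,y\in Y$ are separated by a virtual homomorphism $P_{xy}$ from $Y$ to $Q_\alpha^*$.*

Assign to each $z\in Y$ a finite set $s(z)\subseteq A$. For $z\in A$ put $s(z)=\{z\}$. For $z\in Y_{n+1}\setminus Y_n$, fix a representation $z=k_\beta^{ab}(u)$ as in Step 1, and put $s(z)=s(a)\cup s(b)$.

Let $P$ be a virtual homomorphism from $X$ to $\mathbb U^*$ separating $x$ and $y$. We claim that, whenever $p,p'\in P$ are defined on $s(z)\cup\{z\}$ and agree on $s(z)$,
$$p(z)=p'(z)\in U_\alpha\cup p[s(z)]. \tag{2}$$
This is clear for $z\in A$. For $z=k_\beta^{ab}(u)$, extend $p$ and $p'$ to $a$ and $b$. By induction the extensions agree there. By Lemma 4.2, their values at $z$ are both $u$ or both $p(a)$, which proves (2).

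By a closure argument of length $\omega$, choose $W\subseteq\mathbb U$ with $|W|\le\theta$ and the following property. Every $p\in P$ with domain in $A$ and range in $W$ extends within $P$ to any given element of $A$, with the new value in $W$.

Call $p\in P$ *good* if

* $\operatorname{dom}p\subseteq Y$,
* $s(z)\subseteq\operatorname{dom}p$ for all $z\in\operatorname{dom}p$, and
* $p[A\cap\operatorname{dom}p]\subseteq W$.

The empty map is good. By (2), good maps take values in $U_\alpha\cup W$.

Let $p$ be good and $z\in Y$. Extend the restriction of $p$ to $A\cap\operatorname{dom}p$ to some $q\in P$ with domain $(A\cap\operatorname{dom}p)\cup s(z)$ and range in $W$. Then extend $q$ to $r\in P$ with domain $\operatorname{dom}p\cup s(z)\cup\{z\}$. The map $r$ is good, and it extends $p$ by (2).

So the restrictions of good maps form a virtual homomorphism from $Y$ to $(U_\alpha\cup W)^*$ separating $x$ and $y$. Since $|W|\le\theta=|\alpha|$, we can compose it with an injection given by (Q). The result is $P_{xy}$.

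*Step 3: the relations $N_n$ on $Y$.* Start with the relations induced from $X$. For all distinct $a,b\in Y$ with $h(a,b)>\alpha$, delete the tuples
$$\bigl(a,b,k_\alpha^{ab}(c_\alpha),\bar z,k_\alpha^{ab}\iota_\alpha(\bar w)\bigr)\quad\text{for which }\{(z_1,w_1),\dots,(z_n,w_n)\}\in P_{ab}.$$
The inclusion $Y\to X$ is still a homomorphism. By (1), no deleted tuple lies in $A$, so $A$ is a substructure of $Y$.

Condition (R1) is inherited from $X$. We check (R2) in three cases.

* If $a=b$, all the maps $k_\beta^{aa}$ land in $Y$ by Lemma 4.3(b). They still code the empty set.
* If $h(a,b)\le\alpha$, no tuple beginning with $a,b$ was deleted. The height is unchanged, and the coded virtual homomorphism is restricted to $Y$.
* Suppose $a\ne b$ and $h(a,b)>\alpha$. In $X$, all $k_\beta^{ab}$ with $\beta\le\alpha$ code the empty set. By Lemma 4.3(c) they are injective with disjoint images. So in $Y$ those with $\beta<\alpha$ still code the empty set, while $k_\alpha^{ab}$ codes exactly $P_{ab}$. Thus (R2) holds with height $\alpha$. ∎

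**Lemma 4.7.** *For every $\alpha$ there is $M_\alpha\in\mathcal R$ with universe $U_\alpha$ such that two homomorphisms from $M_\alpha$ to a member of $\mathcal R$ are equal whenever they agree on two distinct elements.*

*Proof.* Expand $U_\alpha^*$ by letting $N_n$ hold of all tuples except those of the form $(a,b,c_\alpha,\bar z,\iota_\alpha(\bar z))$ with $a\ne b$. The finite partial identities show that this structure is separated, so (R1) holds.

For $a=b$, the constant maps witness (R2). For $a\ne b$, the inclusions of the $G_\beta$ with $\beta\le\alpha$ witness (R2) with height $\alpha$. The last of them codes the set of finite partial identities of $U_\alpha$.

Suppose $f,g:M_\alpha\to X\in\mathcal R$ agree on $a\ne b$. Their restrictions to each $G_\beta$, $\beta\le\alpha$, are homomorphisms $G_\beta\to X_{f(a)f(b)}$. By (R1), $f=g$. ∎

### Passing to algebras

Let $\mathcal K$ be the variety of all two-sorted algebras $(S,T)$ with a constant $0\in T$ and an operation $f_R:S^n\to T$ for each $n$-ary $R\in\Omega$. Let $\Phi(S,T)$ be the $\Omega$-structure on $S$ with $R=f_R^{-1}(0)$. Put
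$$\mathcal L=\{X\in\mathcal K:\Phi X\in\mathcal R\}.$$

**Proposition 4.8.** *$\mathcal L$ is reflective in $\mathcal K$ and closed under directed colimits of monomorphisms, but it is not co-wellpowered.*

*Proof.* The functor $\Phi$ preserves limits. It takes subalgebras to substructures and preserves directed unions. So $\mathcal L$ is closed under limits and directed colimits of monomorphisms by Lemmas 4.4 and 4.5.

Let $B\to X$ be a morphism with $X\in\mathcal L$, and let $A=(S_A,T_A)$ be its image. Apply Lemma 4.6 to $\Phi A\subseteq\Phi X$, with $\theta=|B|+|\Sigma|+\aleph_0$, to obtain $Y$. Define an algebra $\hat Y$ with first sort $Y$ and second sort
$$T_A\sqcup\{(R,\bar y):\bar y\text{ is not a tuple from }S_A\text{, and }R(\bar y)\text{ fails in }Y\}.$$
On tuples from $S_A$ the operations are those of $A$. On other tuples, $f_R(\bar y)$ is $0$ if $R(\bar y)$ holds in $Y$, and is $(R,\bar y)$ otherwise.

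Since $\Phi A$ is a substructure of $Y$, we have $\Phi\hat Y=Y$, so $\hat Y\in\mathcal L$. Since $Y\to\Phi X$ is a homomorphism, the inclusions together with $(R,\bar y)\mapsto f_R^X(\bar y)$ define a morphism $\hat Y\to X$. The given morphism factors through it, and the size of $\hat Y$ is bounded in terms of $B$ alone. By the adjoint functor theorem, $\mathcal L$ is reflective.

The same construction with $A=(\emptyset,\{0\})$ turns $M_\alpha$ into an algebra $\hat M_\alpha\in\mathcal L$ generated by its first sort. Let $Z$ be the reflection of the free algebra on two generators of the first sort. By Lemma 4.7, sending the generators to distinct elements gives an epimorphism $Z\to\hat M_\alpha$ in $\mathcal L$. The cardinalities of the $\hat M_\alpha$ are unbounded, so $Z$ has a proper class of quotients. ∎

## 5. Proofs of the main results

**Proof of Theorem A.** Section 3 proves (1)⇒(2), and (2)⇒(3) is immediate.

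(3)⇒(4). Let $\mathcal A$ be a small dense subcategory of $\lambda$-generated objects in a cocomplete category $\mathcal C$. The restricted Yoneda functor $\mathcal C\to\mathbf{Set}^{\mathcal A^{op}}$ is fully faithful, has a left adjoint, and preserves $\lambda$-directed colimits of monomorphisms. Apply (3) to its essential image.

(4)⇒(5). A subcategory as in (5) is cocomplete, and the reflections of the finitely presentable algebras are dense in it. These reflections are $\aleph_0$-generated, because monomorphisms and their directed colimits are the same in the subcategory as in the variety. So the subcategory is locally presentable, and hence co-wellpowered [AR, 1.58].

(5)⇒(1) is Proposition 4.8. ∎

The counterexample is closed under all directed unions. Hence the equivalence of (1) and (3) also holds for each fixed $\lambda$.

For the remaining results we use two theorems of Silver [K, §§7, 9]. If $\kappa(\omega)$ exists, it is inaccessible and satisfies $\kappa(\omega)\to(\omega)^{<\omega}_\mu$ for all $\mu<\kappa(\omega)$. Moreover, the relation $\kappa\to(\omega)_2^{<\omega}$ relativizes to $L$.

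The next lemma is essentially due to Shelah [S]; see also [ES]. We include a proof by the strategy-chaining argument familiar from better-quasi-order theory.

**Lemma 5.1.** *Let $\kappa=\kappa(\omega)$ and $|\Sigma|<\kappa$. For any $\Sigma$-structures $A_\xi$, $\xi<\kappa$, there are $\xi<\zeta$ and a virtual homomorphism from $A_\xi$ to $A_\zeta$.*

*Proof.* We may assume the structures are nonempty. Consider the game in which, in round $n$, player I plays $x_n\in A_\xi$ and player II replies with $y_n\in A_\zeta$. Player I wins if at some finite stage $x_i\mapsto y_i$ is not a partial homomorphism. This game is open, hence determined. A winning strategy for II yields a virtual homomorphism. So suppose that I has a winning strategy $\sigma_{\xi\zeta}$ whenever $\xi<\zeta$.

For $\xi_0<\dots<\xi_{n+1}$, define $x_n(\xi_0,\dots,\xi_{n+1})\in A_{\xi_0}$ by recursion on $n$. It is the move prescribed by $\sigma_{\xi_0\xi_1}$ after the replies $y_m=x_m(\xi_1,\dots,\xi_{m+2})$, $m<n$.

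Colour $\{\xi_0,\dots,\xi_{n+1}\}$ by the quantifier-free type of $(x_m(\xi_0,\dots,\xi_{m+1}))_{m\le n}$ in $A_{\xi_0}$. There are fewer than $\kappa$ colours. An infinite homogeneous set $\xi_0<\xi_1<\cdots$ gives a play following $\sigma_{\xi_0\xi_1}$ in which $(x_m)_{m\le n}$ and $(y_m)_{m\le n}$ always have the same type. Player I loses this play, a contradiction. ∎

**Proof of Corollary B.** Applying gVP to the structures $(V_{\alpha+\omega},\in,\alpha)$, with $\alpha$ named by a constant, gives a generic elementary embedding with a critical point. By the usual argument, that critical point is inaccessible in $V$; compare [GH]. So gVP fails if there is no inaccessible cardinal, and Proposition 4.8 applies.

If $\kappa(\omega)$ exists, work in $L$ and let $\kappa$ be its first $\omega$-Erdős cardinal. Then $(V_\kappa,V_{\kappa+1})$ satisfies $\mathrm{GBC}+V=L$. It satisfies gVP by Lemmas 5.1 and 2.1. It has no measurable cardinals, so Vopěnka's principle fails in it. ∎

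**Proof of Theorem C.** (1)⇒(2). We may take $\kappa=\kappa(\omega)$. Let $\mathcal L$ be closed under limits and directed unions. The proof of Lemma 3.1 works verbatim for finitary algebras, with $\lambda=\aleph_0$ and operations replaced by their graphs. By Lemma 5.1, each finitely generated free algebra therefore has fewer than $\kappa$ generating morphisms, up to isomorphism.

Let $X=\operatorname{colim}X_i$ be a $\kappa$-directed colimit with $X_i\in\mathcal L$. Lift a finite tuple $\bar x$ from $X$ to some $X_i$, and let $\bar x_j$ be its image in $X_j$ for $j\ge i$. Let $H_j$ be the least subalgebra of $X_j$ that belongs to $\mathcal L$ and contains $\bar x_j$. Each connecting map $X_j\to X_l$ sends $H_j$ into $H_l$, since the preimage of $H_l$ belongs to $\mathcal L$.

By $\kappa$-directedness, one isomorphism type of $(H_j,\bar x_j)$ occurs on a cofinal set $J$. For $j\le l$ in $J$, the connecting map $H_j\to H_l$ agrees on $\bar x_j$ with an isomorphism. The equalizer of these two maps belongs to $\mathcal L$, so they are equal.

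Thus all $H_j$ with $j\in J$ map isomorphically onto one subalgebra $H(\bar x)\subseteq X$, which belongs to $\mathcal L$. This subalgebra is the union of the images of all the $H_j$. It is therefore independent of the lift and increases with $\bar x$. So $X$ is the directed union of the $H(\bar x)$, and $X\in\mathcal L$.

(2)⇒(1). Suppose (1) fails, and put $\theta=(2^{2^\kappa})^+$. Then $\theta<\kappa(\omega)$ if the latter exists. By a theorem of Shelah ([S]; see [GS, Theorem 2.1]), there are $\theta$ subtrees of $\theta^{<\omega}$, each of size $\theta$ and labelled by natural numbers, with the following property. In no forcing extension is there a map between two distinct ones that preserves order, levels and labels.

View these trees as structures $A_\xi$, $\xi<\theta$, of countable signature and with universe $\theta$. There are no virtual homomorphisms between distinct ones. Run the construction of Section 4 with the single block
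$$\mathbb U=Q_0=G_0=\{0\}\times\theta,$$
with $\iota_0$ the identity and with heights in $\{0,\infty\}$. Lemmas 4.1–4.5 and 4.7 hold unchanged. The resulting class $\mathcal L$ of algebras has countable signature and is closed under limits and directed unions.

Suppose $\mathcal L$ is closed under $\kappa$-directed colimits. Then it is closed under reduced powers modulo $\kappa$-complete filters, since these are $\kappa$-directed colimits of powers. Applying $\Phi$ shows that all such reduced powers of $M_0$ belong to $\mathcal R$.

Fix $a\ne b$ in $M_0$. For $u\in M_0$, let $I_u$ be the set of substructures of size $<\kappa$ containing $a,b,u$. Let $\tau(u)$ be the set of isomorphism types of $(s,a,b,u)$ for $s\in I_u$. The function $\tau$ takes at most $2^{2^\kappa}$ values, so $\tau(u)=\tau(v)$ for some $u\ne v$. For each $s\in I_u$ choose an embedding $e_s:s\to M_0$ that fixes $a,b$ and sends $u$ to $v$.

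The sets $\{s\in I_u:s\supseteq t\}$, for $t\in I_u$, generate a proper $\kappa$-complete filter $\mathcal F$. The homomorphism
$$M_0\to M_0^{I_u}/\mathcal F,\qquad z\mapsto[\,s\mapsto e_s(z)\,]$$
agrees with the diagonal at $a$ and $b$, but not at $u$. This contradicts Lemma 4.7. ∎

## 6. Two complements

### Strong generators

Open Problem 3 can also be read as asking whether the condition on quotients can simply be deleted from Gabriel and Ulmer's theorem, with only a strong generator assumed. In that form the answer is negative outright. The example uses the familiar device of a proper class of conditionally defined constants.

**Proposition 6.1.** *There is a cocomplete category that is not co-wellpowered and has a strong generator consisting of one $\aleph_0$-generated object.*

*Proof.* An object is a set $X$ with a self-map $t$, an ordinal $\alpha_X$, and distinct constants $c_\beta$ for $\beta\le\alpha_X$, of which exactly those with $\beta<\alpha_X$ are fixed by $t$. We also admit a one-point object $1$ in which every $c_\beta$ is defined. Morphisms commute with $t$, and every constant of the domain must be defined in the codomain and preserved.

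A diagram containing $1$ has colimit $1$. For any other diagram, form the colimit of sets with a self-map, and factor by the congruence identifying constants of equal index. If constants of different indices become equal, the colimit is $1$. Otherwise we obtain distinct constants $c_\beta$, $\beta<\gamma$, all fixed by $t$ except possibly a last one. If all of them are fixed, adjoin $c_\gamma$ freely. The result is the colimit, because any object in which all $c_\beta$ with $\beta<\gamma$ are defined and fixed also has $c_\gamma$.

The object consisting of two free orbits, one starting at $c_0$, represents the underlying-set functor. So monomorphisms are injective, and hence preserve $\alpha_X$. It follows that this faithful functor reflects isomorphisms and preserves directed colimits of monomorphisms.

Finally, for each $\alpha$, consider the object consisting of fixed constants $c_\beta$, $\beta<\alpha$, and the free orbit of $c_\alpha$. These are pairwise non-isomorphic epimorphic quotients of the initial object. ∎

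The remark in the introduction of [PR], that Vopěnka's principle allows the condition on quotients to be omitted, must therefore be read with a dense generator. In that form, Theorem A(4) gives the exact hypothesis.

### Monads

Theorem 2.26 of [DR] concerns a category $\mathcal K$ that is $\mathcal M$-locally $\lambda$-generated for a proper factorization system $(\mathcal E,\mathcal M)$, and a monad $T$ preserving $\mathcal M$-morphisms and their $\lambda$-directed colimits. It states that, under Vopěnka's principle, the category of $T$-algebras is locally $\lambda$-generated. The authors ask whether the principle is needed. Their proof uses it only to show that the category of algebras is locally presentable, so the following proposition removes it.

**Proposition 6.2.** *Let $\mathcal K$ be $\mathcal M$-locally $\lambda$-generated. Every endofunctor $T$ of $\mathcal K$ that preserves $\lambda$-directed colimits of $\mathcal M$-morphisms is accessible. If $T$ is a monad, its category of algebras is locally presentable.*

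*Proof.* By definition, $\mathcal K$ has a small full subcategory $\mathcal A$ whose hom-functors preserve these colimits, and every object of $\mathcal K$ is such a colimit of objects of $\mathcal A$. The functor
$$T'X=\int^{A\in\mathcal A}\mathcal K(A,X)\cdot TA$$
preserves these colimits too. The canonical transformation $T'\to T$ is invertible on $\mathcal A$, and hence everywhere.

By [DR, Theorem 2.18], $\mathcal K$ is locally presentable. So all objects of $\mathcal A$ are $\kappa$-presentable for some $\kappa$, and $T\cong T'$ preserves $\kappa$-directed colimits. The algebras of an accessible monad on a locally presentable category form a locally presentable category ([GU]; see [AR, 2.78]). ∎

Remark 2.27 of [DR] suggests that this would answer the Problem positively. That inference needs the reflection monad to preserve $\lambda$-directed colimits of monomorphisms. A reflector need not preserve monomorphisms, so this does not follow from closure of the subcategory under such colimits.
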